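\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\mathrm d}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\bk}{\mathbf k}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Li}{Li}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Central binomial sums and the depth of finite polylogarithms]{Congruences for central binomial sums\\ and the depth of finite polylogarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

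\begin{abstract}
For every integer $d$ and every $N\ge1$ we determine the least depth of finite multiple polylogarithms needed to evaluate $p\sum_{k=1}^{p-1}k^{-d}\binom{2k}{k}^{-1}t^k$ modulo $p^N$. The lower bounds allow arbitrary algebraic arguments, division by $p$, and arbitrary constants depending on $p$. Ordinary finite polylogarithms suffice modulo $p^5$ for $d\le2$, modulo $p^3$ for $d=3$, and modulo $p^2$ for $d=4,5$, and we give these congruences explicitly. None of these moduli can be raised, and for $d\ge6$ no such evaluation exists even modulo $p$. We also treat sums weighted by harmonic numbers, and sums with $\binom{2k}{k}$ in the numerators.
\end{abstract}

\maketitle

\section{Introduction}

Under the substitution $t=2-\alpha-\alpha^{-1}$, which we keep throughout, the classical expansion of the squared arcsine becomes
\[
\sum_{k=1}^\infty\frac{t^k}{k^2\binom{2k}{k}}=-\frac12\log^2\alpha .
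\]
Each further factor $k$ in the denominator costs one integration against $\dd t/t$, and this leads first to polylogarithms and then to multiple polylogarithms.

Mattarei and Tauraso~\cite{MT13} studied the truncations
\[
S_d=p\sum_{k=1}^{p-1}\frac{t^k}{k^d\binom{2k}{k}},
\qquad
W_d=p\sum_{k=1}^{p-1}\frac{H_{k-1}(2)\,t^k}{k^d\binom{2k}{k}},
\]
where $p$ is a prime, $H_n(s)=\sum_{j=1}^n j^{-s}$ and $H_n=H_n(1)$. Their main result, \cite[Theorem~6.1]{MT13}, evaluates $S_1,S_2$ modulo $p^3$ and $W_1,W_2$ modulo $p$ through the finite polylogarithms $\pounds_m(x)=\sum_{n=1}^{p-1}x^n/n^m$. They also evaluated $S_0$ and $W_0$ to the same moduli, and $S_3$ modulo $p^2$. Their later paper~\cite{MT18} contains further congruences modulo $p$, which reach the case $d=4$, and sums of half the length are treated in~\cite{HHT}. It was observed in~\cite{HH} that for larger $d$ the method of~\cite{MT13} calls for values of finite \emph{multiple} polylogarithms. Functional equations for those were developed by Sakugawa and Seki~\cite{SS,Se}. To our knowledge, it has remained open how far the polynomial congruences extend, and whether multiple polylogarithms can be avoided.

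We answer both questions. By a closed form we mean a rational expression of bounded size in algebraic functions $f$ of $\alpha$, their powers $f^p$, and finite multiple polylogarithms evaluated at them. Its coefficients may depend on $p$ in any way. Theorem~\ref{thm:depth} states that the least depth of a closed form for $S_d$ modulo $p^N$ is
\begin{equation}\label{eq:delta}
\delta(d,N)=
\begin{cases}
\lfloor\max(d,N)/3\rfloor&\text{if $\min(d,N)\le2$,}\\
\lfloor(2d-1)/3\rfloor&\text{if $d=N\ge3$,}\\
\lfloor(d+N)/3\rfloor&\text{otherwise.}
\end{cases}
\end{equation}
It also states that for $W_d$ with $d\le2$ the least depth is $\lceil N/3\rceil$. Depth one corresponds to the ordinary finite polylogarithms, whose exact reach is therefore as follows.
\[
\begin{array}{l|ccccc|c}
&S_d\ (d\le2)&S_3&S_4&S_5&S_d\ (d\ge6)&W_d\ (d\le2)\\ \hline
\text{modulus in \cite{MT13,MT18}}&p^3&p^2&p&-&-&p\\
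\text{largest possible modulus}&p^5&p^3&p^2&p^2&\text{none}&p^3
\end{array}
\]
Theorem~\ref{thm:explicit} gives explicit congruences attaining the last row. Its proof is elementary and needs only Lemmas~\ref{lem:ode} and~\ref{lem:explicit}.

The closest precedent for Equation~\eqref{eq:delta} lies in characteristic zero. Charlton, Gangl and Radchenko~\cite{CGR} showed that, for symbols modulo products, depth $\lfloor(w+1)/3\rfloor$ at anharmonic ratios suffices for the Nielsen polylogarithms of weight $w$. They also explained, through the terms of the motivic cobracket which involve $\zeta(3)$, why this depth should be necessary. Both ideas reappear below. Our sums go beyond the Nielsen case when $d,N\ge3$. Moreover, congruences present a difficulty of their own, because dividing a functional equation by $p$ might produce new functions.

In Section~\ref{sec:closed} we overcome that difficulty by constructing an action of a free Lie algebra which respects congruences modulo all powers of $p$. Section~\ref{sec:upper} turns this action into a criterion for the existence of closed forms, and Section~\ref{sec:lower} produces the Lie elements which obstruct them. Section~\ref{sec:identities} contains the identities satisfied by our sums, and Section~\ref{sec:congruences} the two main theorems. Section~\ref{sec:numerators} deals with $\binom{2k}{k}$ in the numerators, and Section~\ref{sec:numerical} gives numerical examples.

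We mention three limits to the scope of these results. Our finite multiple polylogarithms are those in one variable. The negative statements concern congruences between functions, so a sum may simplify further at a particular value of $t$. Finally, apart from the explicit congruences, we do not identify the constants in the closed forms that we construct.

\section{Closed forms and their derivations}\label{sec:closed}

For a tuple $\bk=(k_1,\dots,k_r)$ of positive integers, of \emph{depth} $r$ and \emph{weight} $k_1+\dots+k_r$, put
\[
\pounds_\bk(x)=\sum_{0<n_1<\dots<n_r<p}\frac{x^{n_r}}{n_1^{k_1}\cdots n_r^{k_r}},
\]
and let $\pounds_\emptyset=1$. Termwise differentiation and the geometric sum give
\begin{equation}\label{eq:dpounds}
\begin{split}
\dd\pounds_{\bk,m+1}(x)&=\pounds_{\bk,m}(x)\dlog x\qquad(m\ge1),\\
\dd\pounds_{\bk,1}(x)&=-\pounds_\bk(x)\dlog(1-x)-\pounds_\bk(1)\,x^p\dlog\frac{x}{1-x}.
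\end{split}
\end{equation}

Let $F$ be a finite extension of $\Q(\alpha)$, with field of constants $\Bbbk$. For each prime $p$ choose a completion $\Bbbk_p$ of $\Bbbk$ above $p$, and put $F_p=F\Bbbk_p$. The minimal polynomial of a generator of $F$ over $\Bbbk(\alpha)$ is absolutely irreducible, and so it stays irreducible and separable modulo almost all primes. Hence, for almost all $p$, the Gauss valuation of $\Bbbk_p(\alpha)$ extends uniquely to a valuation $\nu$ of $F_p$, with value group $\Z$, with $\nu(p)=1$, and with $\nu(\dd x/\dd\alpha)\ge\nu(x)$. Also, a given finite $\Bbbk$-independent subset of $F$ has, for almost all $p$, residues which are independent over the residue field of $\Bbbk_p$. We write $x\equiv y\pmod{p^N}$ for $\nu(x-y)\ge N$. For Laurent polynomials in $\alpha$ this is coefficientwise congruence.

\begin{defn}
Let $\cF$ be a finite set of nonconstant elements of $F$. A \emph{closed form of depth at most $D$}, with arguments $\cF$, is a sequence $(\Phi_p)$ with the following property, for some $B$ independent of $p$. Each $\Phi_p$ is a quotient of two polynomials over $\Bbbk_p$, of degree at most $B$, in the quantities $f$, $f^p$ and $\pounds_\bk(f)$, where $f\in\cF$ and $\bk$ has depth at most $D$ and weight at most $B$.

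A sequence $(r_p)$ of elements of $\Q(\alpha)$ \emph{has depth $D$ modulo $p^N$} if both of the following hold.
\begin{enumerate}
\item[(i)] Some closed form of depth at most $D$, with arguments $\alpha$, $1-\alpha$, $1-1/\alpha$, satisfies $r_p\equiv\Phi_p\pmod{p^N}$ for all large $p$.
\item[(ii)] Any closed form of smaller depth, with any $F$ and any arguments, satisfies this congruence for only finitely many $p$.
\end{enumerate}
\end{defn}

Thus $1/p$, Bernoulli numbers and Fermat quotients are all admissible coefficients.

Fix a nonprincipal ultrafilter on the set of primes. Let $\cK$ and $\cC$ be the corresponding ultraproducts of the fields $F_p$ and $\Bbbk_p$, and regard our sequences as elements of $\cK$. This is a valued field containing $F$, with the derivation $\dd/\dd\alpha$. Its residue field has characteristic zero. We denote residues by a bar. By the independence statement above, $\bar\cC$ and $F$ generate in $\bar\cK$ the function field $\bar F$ obtained from $F$ by extending the constants to $\bar\cC$.

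It suffices to prove (i) and (ii) in $\cK$, for every ultrafilter. For (ii), choose an ultrafilter containing the set of primes where the congruence holds. If (i) fails, there are primes $p_1<p_2<\cdots$ such that no expression with bound $B$ works for $p_B$, and then (i) fails in $\cK$ for an ultrafilter containing $\{p_1,p_2,\dots\}$.

We may assume $\alpha\in\cF$. Let $V$ be the $\Q$-span of the forms $\dlog f$ and $\dlog(1-f)$, for $f\in\cF$, and let $\omega_1,\dots,\omega_n$ be a basis. A form in $V$ is determined by its residues at the poles, and these are rational numbers. So the $\omega_j$ are independent over $\bar\cC$, and no nonzero $\bar\cC$-combination of them is exact in $\bar F$.

Call a sequence $m_1,\dots,m_s$ in $\cK$ \emph{triangular} if
\[
\dd m_i\in p\,m_iV+\sum_{l<i}\sum_j\cC\,m_l\,\omega_j\qquad\text{for all $i$.}
\]
Concatenating two triangular sequences, or listing their products lexicographically, gives a triangular sequence. Hence the $\cC$-spans of all triangular sequences form an algebra $\cR$. By Equation~\eqref{eq:dpounds} it contains $f^p$ and $\pounds_\bk(f)$ for $f\in\cF$.

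The next lemma adapts the usual induction for the linear independence of iterated integrals (see~\cite{DDHS}) to the presence of a valuation.

\begin{lem}\label{lem:key}
If $r_i\in\cR$ and the elements $h_i\in F$ are independent over $\Bbbk$, then $\nu(\sum r_ih_i)=\min\nu(r_i)$.
\end{lem}

\begin{proof}
Take a triangular sequence $m_1,\dots,m_s$ whose span contains all the $r_i$, and delete its redundant members. Each $\Bbbk_p$ is complete and has the same value group as $F_p$. So after a triangular change of basis we may assume that $\nu(m_i)=0$ and that the $\bar m_i$ are independent over $\bar\cC$. We prove by induction on $s$ that
\begin{equation}\label{eq:nilp}
\dd\bar m_i\in\sum_{l<i}\sum_j\bar\cC\,\bar m_l\,\omega_j\qquad\text{for all $i$,}
\end{equation}
and that the $\bar m_i$ are independent over $\bar F$. The latter implies the lemma.

Write $\dd m_s-p\,m_s\omega=\sum_{l<s}\sum_jc_{lj}m_l\omega_j$ with $\omega\in V$. The left-hand side is integral. By induction the forms $\bar m_l\omega_j$ with $l<s$ are independent over $\bar\cC$. Hence all $c_{lj}$ are integral, and Equation~\eqref{eq:nilp} follows.

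Suppose $\bar m_s=\sum_{l<s}g_l\bar m_l$ with $g_l\in\bar F$. Some $g_l$ lies outside $\bar\cC$. Let $i$ be the largest such index. Differentiating and comparing the coefficients of $\bar m_i$, we find that $\dd g_i$ is a $\bar\cC$-combination of the $\omega_j$. Therefore $\dd g_i=0$ and $g_i\in\bar\cC$, a contradiction.
\end{proof}

By Lemma~\ref{lem:key}, for $r\in\cR$ we have $\dd r=\sum_jr_j\omega_j$ with unique $r_j\in\cR$, and $\nu(r_j)\ge\nu(r)$. Hence each $u\in V^*$ defines a derivation $r\mapsto\sum_ju(\omega_j)r_j$ of $\cR$. By the lemma again, it extends $F$-linearly to the ring $\cR F$ without lowering valuations, and hence also to the field of fractions of $\cR F$. That field contains all closed forms with arguments $\cF$. We obtain an action on it of the free Lie algebra $\fg$ on $V^*$, by derivations vanishing on $\cC F$, such that
\begin{equation}\label{eq:contract}
\nu(\xi x)\ge\nu(x)\qquad\text{for all $\xi\in\fg$.}
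\end{equation}

We abbreviate $u(\dlog f)$ to $u(f)$. Let $\ff$ be the free Lie algebra over $\Q$ on $x_0,x_1$. Each $f\in\cF$ gives a homomorphism
\[
f_*\colon\fg\to\ff,\qquad u\mapsto u(f)x_0+u(1-f)x_1 .
\]
We say that $\xi\in\fg$ has \emph{level at least $h$} if, for all $f\in\cF$, every word occurring in $f_*\xi$ contains $x_1$ at least $h$ times. Such elements form a graded ideal, and these lower bounds add under brackets. Every commutator has level at least one.

\begin{lem}\label{lem:kill}
An element $\xi$ of level greater than $D$ annihilates every closed form of depth at most $D$. Consequently, if $\nu(\xi r)<N$, then $r$ is not congruent to such a closed form modulo $p^N$.
\end{lem}

\begin{proof}
Let $M_h$ be the span of $1$, $f^p$ and the $\pounds_\bk(f)$ of depth at most $h$, and let $M_{-1}=0$. By Equation~\eqref{eq:dpounds}, $\fg$ acts on $M_h$ through $f_*$, with $x_0M_h\subseteq M_h$ and $x_1M_h\subseteq M_{h-1}$. Thus $\xi M_D=0$. The last assertion follows from Equation~\eqref{eq:contract}.
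\end{proof}

\section{Closed forms with three arguments}\label{sec:upper}

In this section $F=\Q(\alpha)$ and $\cF=\{\alpha,1-\alpha,1-1/\alpha\}$, and we identify $\fg$ with $\ff$ through $\alpha_*$. Let $A,T$ be the basis of $V^*$ dual to $\dlog\alpha,\dlog t$. Then $x_0=A-T$ and $x_1=2T$.

We write $\langle\xi,e\rangle$ for the coefficient of a word $e$ in $\xi$. We use three standard facts on free Lie algebras~\cite{Re}. Reversing all words multiplies a Lie element of degree $w$ by $(-1)^{w-1}$. The smallest word in a nonzero homogeneous Lie element is a Lyndon word. Finally, $\ff'/\ff''$ is a free $\Q[T,A]$-module on $[T,A]$, under the adjoint action.

Thus an element $\xi$ of degree $w\ge2$ is congruent modulo $\ff''$ to $q\cdot[T,A]$ for a unique polynomial $q=\sum_mq_mT^{w-2-m}A^m$, which we call \emph{the polynomial of $\xi$}. We put $q_m=0$ for $m>w-2$. No word $T^iA^j$ occurs in $\ff''$, since it is not a product of two words each containing both letters. Therefore
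\begin{equation}\label{eq:qm}
\langle\xi,T^{w-1-m}A^{m+1}\rangle=(-1)^mq_m .
\end{equation}
Put $\kappa=T(T^2-A^2)$.

\begin{lem}\label{lem:vanish}
Let $\xi$ have degree $w\ge2$ and level greater than $D$.
\begin{enumerate}
\item[(a)] If $w\le3D+1$ then $q=0$. If $w\le3D+2$ then $q_1=q_3=0$.
\item[(b)] If $w\le3D$ then $\langle\xi,T^iAAT^j\rangle=0$ for all $i,j$.
\end{enumerate}
\end{lem}

\begin{proof}
The functionals $T$, $A-T$, $A+T$ vanish on $\alpha$, $1-\alpha$, $1-1/\alpha$, respectively. Let $z$ be one of them. In any basis of $V^*$ containing $z$, all words of $\xi$ contain $z$ more than $D$ times. Since $[T,A]$ has degree one in $z$, we get $z^D\mid q$. So $\kappa^D\mid q$. As $q$ has degree $w-2$ and $\kappa$ is even in $A$, part (a) follows.

For (b), we have $\xi\in\ff''$ by (a). So in any basis the words of $\xi$ contain each letter at least twice. For $\omega,\omega'\in V$ let $\phi(\omega,\omega')$ be the pairing of $\xi$ with $\omega^{\otimes i}\otimes\omega'\otimes\omega'\otimes\omega^{\otimes j}$. It is unchanged when a multiple of $\omega$ is added to $\omega'$. Hence $\phi=\det(\omega,\omega')^2\phi_0(\omega)$ for a binary form $\phi_0$ of degree $w-4$. For $g\in\cF$, the hypothesis on the level makes $\phi(\dlog g+s\omega',\omega')$ divisible by $s^{D-1}$. Thus $\phi_0$ has three distinct zeros of order at least $D-1$. Since $w-4<3(D-1)$, it vanishes.
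\end{proof}

We now prove a converse to Lemma~\ref{lem:kill}, using symbols in the sense of~\cite{Go}. Call an element of $\cK$ \emph{small} if it has the form $P(\alpha)/(\alpha-\alpha^2)^{mp}$, where $P$ is a polynomial of degree at most $m'p$, and $m,m'$ are independent of $p$. Put $\theta=\alpha\,\dd/\dd\alpha$.

\begin{prop}\label{prop:upper}
Let $M$ be the span of a triangular sequence of small elements, and let $r\in M$ be integral. If $\nu(\xi r)\ge N$ for all $\xi$ of level greater than $D$, then $r$ is congruent modulo $p^N$ to a closed form of depth at most $D$.
\end{prop}

\begin{proof}
Let $\cR_0$ be the algebra generated over $\cC(\alpha^p)$ by $M$, $(1-\alpha)^p$ and all $\pounds_\bk(g)$ with $g\in\cF$. It is stable under $A$ and $T$. Let $\bar\cR_0$ be the ring of residues of its integral elements, and $\Gamma$ the residue field of $\cC(\alpha^p)$. Then $A$ and $T$ act on $\bar\cR_0$ as $\Gamma$-linear derivations. By Equation~\eqref{eq:nilp}, each element is annihilated by all sufficiently long words.

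An element of $\bar\cR_0$ with zero differential lies in $\Gamma$. Indeed, up to a factor in $\Gamma$ it is represented by polynomials over $\mathbb F_p$ of degree $O(p)$ with zero derivative, and these are polynomials of bounded degree in $\alpha^p$. Also, no element has differential $c\dlog\alpha$ with $0\ne c\in\Gamma$, because $\theta^p=\theta$ in characteristic $p$.

Say that an element of $\bar\cR_0$ has weight at most $w$ if all words of length $w+1$ annihilate it. The words of length $w$ then map it into $\Gamma$. This defines a tensor in $\Gamma\otimes V^{\otimes w}$, its \emph{symbol}, whose first factor corresponds to the derivation applied last. By the Leibniz rule, symbols multiply by the shuffle product. For $g\in\cF$ put
\[
\omega_g=g^p\dlog g+(1-g^p)\dlog(1-g)\in\Gamma\otimes V .
\]
The closed form $Q=(\alpha^p+(1-\alpha)^p-1)/p$ has depth zero and symbol $\omega_\alpha$. By Equation~\eqref{eq:dpounds}, the symbol of $\pounds_\bk(g)$ is
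\begin{equation}\label{eq:symbol}
\pm\,\omega_g\otimes g^{\otimes(k_1-1)}\otimes(1-g)\otimes g^{\otimes(k_2-1)}\otimes\dots\otimes(1-g)\otimes g^{\otimes(k_r-1)},
\end{equation}
where we have omitted $\dlog$. The second fact in the previous paragraph shows that all symbols of weight one are multiples of $\omega_\alpha$. So the first factor of any symbol is a multiple of $\omega_\alpha$. Let $\partial$ contract the first factor with the functional which is $0$ on $\omega_\alpha$ and $1$ on $a=\dlog\alpha$. Then $\partial$ is a derivation of the shuffle algebra, and it kills all symbols.

Let $\mathfrak I$ be the ideal of elements of level greater than $D$. Let $\mathcal H$ be the graded dual, over $\Gamma$, of the enveloping algebra of $\ff/\mathfrak I$. This is the subalgebra of the shuffle algebra which is orthogonal to the associative ideal generated by $\mathfrak I$. Let $\mathcal B$ be the algebra generated by the symbols of $Q$ and of the $\pounds_\bk(g)$ of depth at most $D$. We claim that $\mathcal H=\mathcal B[a]$.

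The right-hand side lies in $\mathcal H$ by Lemma~\ref{lem:kill}. The indecomposables of $\mathcal H$ are dual to $\ff/\mathfrak I$. So it suffices to show that a homogeneous $\xi\in\Gamma\otimes\ff$ which is orthogonal to $a$, $\omega_\alpha$ and these symbols has level greater than $D$. In degree one $\xi=0$. In higher degree, with $\xi\neq0$, let $h\ge1$ be the least number of letters $x_1$ in a word of $g_*\xi$. One such word is a Lyndon word for the order $x_1<x_0$, and so begins with $x_1$. By the minimality of $h$, the pairing of $\xi$ with the matching symbol~\eqref{eq:symbol} of depth $h$ is $\pm(1-g^p)$ times the coefficient of that word. This is nonzero, so $h>D$, and the claim follows.

Now $\mathfrak I$ annihilates $\bar r$, so the symbol of $\bar r$ lies in $\mathcal B[a]$. It is killed by $\partial$, while $\partial\mathcal B=0$ and $\partial a=1$. Hence it lies in $\mathcal B$. We can therefore lower the weight of $\bar r$ by subtracting an integral closed form of depth at most $D$ belonging to $\cR_0$. Repeating this, we obtain $r=\Phi+pr'$, where $\Phi$ is such a closed form and $r'\in\cR_0$ is integral. Since $\mathfrak I\Phi=0$, we have $\nu(\xi r')\ge N-1$ for all $\xi\in\mathfrak I$. The same argument applies to $r'$, and after $N$ steps we are done.
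\end{proof}

\section{Obstructions from the trilogarithm}\label{sec:lower}

We return to arbitrary $F$ and $\cF\ni\alpha$, and enlarge $\cF$ so that it is stable under $f\mapsto1-f$. Embed $\Bbbk$ in $\C$, and let $Y$ be the compact Riemann surface of $F$. The functionals $\ord_P$, for $P\in Y$, span $V^*$.

We use the single-valued polylogarithms
\begin{align*}
\cL_2(z)&=\operatorname{Im}\Li_2(z)+\log|z|\arg(1-z),\\
\cL_3(z)&=\operatorname{Re}\bigl(\Li_3(z)-\log|z|\Li_2(z)\bigr)-\tfrac13\log^2|z|\log|1-z|,
\end{align*}
as in~\cite{Za}. They are continuous on the Riemann sphere and vanish at $0$ and $\infty$, and $\cL_3(1)=\zeta(3)$. Their differentials are
\begin{align*}
\dd\cL_2&=\log|z|\,\dd\arg(1-z)-\log|1-z|\,\dd\arg z,\\
\dd\cL_3&=-\cL_2\,\dd\arg z+\tfrac13\log|z|\bigl(\log|1-z|\,\dd\log|z|-\log|z|\,\dd\log|1-z|\bigr).
\end{align*}
The next lemma is a form of Zagier's criterion for functional equations~\cite{Za}. We include a proof, because our hypothesis holds only modulo constants.

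\begin{lem}\label{lem:trilog}
Let $c_f\in\Q$. If $\sum_fc_f\,f\otimes\bigl(f\wedge(1-f)\bigr)$ has zero image in $V\otimes\Lambda^2V$, then $\sum_fc_f\cL_3(f)$ is constant on $Y$.
\end{lem}

\begin{proof}
Put $G=\C(Y)^\times\otimes\Q$ and $G_0=\C^\times\otimes\Q$, so that $V\subseteq G/G_0$. We first note the following.

$(*)$ If a rational combination $\beta$ of elements $f\wedge(1-f)$ vanishes in $\Lambda^2(G/G_0)$, then $\beta\in\Lambda^2G_0$.

Indeed, write $\beta=\sum g_j\wedge z_j$ with independent $z_j\in G_0$. All tame symbols vanish on $\beta$, so $\ord_Pg_j=0$ for all $P$, and $g_j\in G_0$.

Let $\tau\in G\otimes\Lambda^2G$ be the tensor in the statement, and let $\beta_P=\sum c_f\ord_P(f)\,f\wedge(1-f)$. By $(*)$ we have $\beta_P\in\Lambda^2G_0$. Taking leading coefficients at $P$ fixes $\Lambda^2G_0$ and kills $f\wedge(1-f)$ whenever $\ord_Pf\ne0$. Hence $\beta_P=0$. It follows that $\sum c_f\ord_P(f)\cL_2(f)$ is constant, and it vanishes at $P$. Since the $\ord_P$ span $V^*$, we conclude that $\sum c_f\cL_2(f)\,\dd\arg f=0$.

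Because all $\beta_P$ vanish, $\tau=\sum z_j\otimes\beta_j$ with independent $z_j\in G_0$, and each $\beta_j$ is a combination of elements $f\wedge(1-f)$. The image of $\tau$ in $\Lambda^3G$ is zero, which forces each $\beta_j$ to vanish in $\Lambda^2(G/G_0)$. By $(*)$ we get $\tau\in G_0\otimes\Lambda^2G_0$. So the second term of $\dd\cL_3$ also contributes zero.
\end{proof}

Let $\lambda$ be $\cL_3$ followed by a $\Q$-linear map $\mathbb R\to\Q$ which sends $\zeta(3)$ to $1$. Put
\[
\Psi(z)=\lambda(z)\,[x_0,[x_0,x_1]]+\lambda(1-z)\,[x_1,[x_1,x_0]] .
\]
Fix points $P_0,P_1,P_\infty\in Y$ where $\alpha=0,1,\infty$, respectively.

For $\psi\in\fg$ of degree three, let $s_f(\psi)$ be the coefficient of $[x_0,[x_0,x_1]]$ in $f_*\psi$. The coefficient of $[x_1,[x_1,x_0]]$ is then $s_{1-f}(\psi)$. Evaluating on brackets $[u,[u',u'']]$ shows that a relation $\sum c_fs_f=0$ is precisely the hypothesis of Lemma~\ref{lem:trilog}. By linear algebra, for each $P\in Y$ there is therefore an element $\psi_P\in\fg$ of degree three with
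\begin{equation}\label{eq:psi}
f_*\psi_P=\Psi(f(P))-\Psi(f(P_\infty))\qquad\text{for all $f\in\cF$.}
\end{equation}

Put $x_\infty=-x_0-x_1$. We have $\Psi(\infty)=0$, and $[x_0,\Psi(0)]+[x_1,\Psi(1)]=0$ by the Jacobi identity. So there is a derivation $\sigma_0$ of $\ff$ with $\sigma_0x_z=[x_z,\Psi(z)]$ for $z=0,1,\infty$. This is Ihara's special derivation of degree three~\cite{Ih}. It acts on $\ff'/\ff''$ as a module endomorphism. Evaluation on $[x_0,x_1]$ shows that this is multiplication by $x_0x_1(x_0+x_1)=-2\kappa$.

Choose a basis of $V^*$ consisting of functionals $\ord_P$, and define a derivation $\sigma$ of $\fg$ on that basis by $\sigma(\ord_P)=[\ord_P,\psi_P]$. The element $f_*\ord_P$ is a multiple of $x_{f(P)}$ if $f(P)\in\{0,1,\infty\}$, and is zero otherwise. Hence Equation~\eqref{eq:psi} gives
\[
f_*\sigma=\sigma_ff_*,\qquad\text{where}\quad\sigma_f=\sigma_0+\ad\Psi(f(P_\infty)).
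\]
Each $\sigma_f$ increases the number of letters $x_1$ by at least one, and $\sigma_\alpha=\sigma_0$.

\begin{prop}\label{prop:lower}
\begin{enumerate}
\item[(a)] For $D\ge0$ and homogeneous $\rho\in\Q[T,A]$ there is a homogeneous $\xi\in\fg$ of level greater than $D$ such that $\alpha_*\xi$ has polynomial $\kappa^D\rho$.
\item[(b)] For distinct $i,j\ge1$ there is $\xi\in\fg$ of degree $i+j+2$ and level at least $\lfloor(i+j+4)/3\rfloor$ such that $\langle\alpha_*\xi,T^iAAT^j\rangle\ne0$.
\end{enumerate}
\end{prop}

\begin{proof}
Lift $T,A$ to $\tilde T,\tilde A\in V^*$ and put $\chi=[\tilde T,\tilde A]$. The element $\sigma^D\chi$ has level greater than $D$, and its image has polynomial $(-2\kappa)^D$. Bracketing it with $\tilde T$ and $\tilde A$ proves (a).

For (b), write $i=3b+r+1$ and $j=3b'+r'+1$ with $0\le r,r'\le2$. By reversal of words we may assume $r\ge r'$. The required level is $b+b'+2+\lfloor(r+r')/3\rfloor$. We take $\xi=[\eta,\eta']$, with $\eta$ and $\eta'$ of degrees $i+1$ and $j+1$ chosen as follows.

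If $r+r'\le2$, let $\eta=(\ad\tilde T)^r\sigma^b\chi$ and $\eta'=(\ad\tilde T)^{r'}\sigma^{b'}\chi$. Then $\xi$ has level at least $b+b'+2$.

Otherwise $r=2$ and $r'\ge1$. Put $\psi=\psi_{P_0}-\psi_{P_1}$, and let
\[
\eta=[\ord_{P_0},\sigma^b\psi],\qquad
\eta'=(\ad\tilde T)^{r'-1}[\ord_{P_1},\sigma^{b'}\chi].
\]
For each $f$ we gain one more letter $x_1$. If $f$ has order zero at $P_0$ or at $P_1$, then $f_*\ord_{P_0}$ or $f_*\ord_{P_1}$ is a multiple of $x_1$. If not, then $f(P_0),f(P_1)\in\{0,\infty\}$, and $f_*\psi$ is a multiple of $[x_1,[x_1,x_0]]$. So $\xi$ has level at least $b+b'+3$.

Up to nonzero factors, the polynomial of $\alpha_*\eta'$ is $T^{r'}\kappa^{b'}$. That of $\alpha_*\eta$ is $T^r\kappa^b$ in the first case and $(A-T)(A+T)\kappa^b$ in the second. None of these is divisible by $A$. Hence, up to terms of degree at least three in $A$, the element $\alpha_*\xi$ is a nonzero multiple of $[(\ad T)^iA,(\ad T)^jA]$. Since $i\ne j$, the word $T^iAAT^j$ has coefficient $(-1)^j$ in this bracket.
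\end{proof}

\section{Polynomial identities}\label{sec:identities}

Let $p$ be odd. Write $t^p=\sum_{|j|\le p}\gamma_j\alpha^j$, where $\gamma_j=(-1)^j\binom{2p}{p+j}$, and put $\gamma=\gamma_0=\binom{2p}{p}$. Define
\[
\widehat S_d=S_d+\frac{p^{1-d}t^p}{\gamma},\qquad
K=\theta\widehat S_2,\qquad
E=W_2-H_{p-1}(2)S_2 .
\]
Thus $\widehat S_d$ is $S_d$ with the term $k=p$ included. Since $p^2\nmid\binom{2k}{k}$ for $k<p$, the sums $S_d$, $W_d$ and $E$ are integral. We also put
\[
U=\frac{2-\alpha^p-\alpha^{-p}-t^p}{2p},\qquad
J_m=\sum_{0<|j|<p}\gamma_j\frac{\alpha^j-1}{j^m}.
\]
Note that $2pU=-J_0$. So $U=\sum_{k=1}^{p-1}u_kt^k$ with $p$-integral coefficients $u_k$.

\begin{lem}\label{lem:ode}
We have
\begin{gather}
\dd\widehat S_d=\widehat S_{d-1}\dlog t,\qquad
\theta K=p\,(t^p/\gamma-1),\qquad
\theta^2E=pH_{p-1}(2)-S_2,\label{eq:ode}\\
\gamma S_2=2U+pJ_2,\qquad \gamma E=J_2/p-pJ_4 .\label{eq:J}
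\end{gather}
Moreover $\gamma K\equiv\alpha^{-p}-\alpha^p\pmod p$, so that $\nu(K)=0$.
\end{lem}

\begin{proof}
The first identity is clear. From $(\theta t)^2=t^2-4t$ and $\theta^2t=t-2$ we get, for every integer $k$,
\begin{equation}\label{eq:theta}
\theta^2t^k=k^2t^k-2k(2k-1)t^{k-1}.
\end{equation}
Hence $b_k=t^k/\binom{2k}{k}$ satisfies $\theta^2b_k=k^2(b_k-b_{k-1})$ for $k\ge1$. Telescoping gives the formula for $\theta K$, and also $\theta^2S_2=p(b_{p-1}-1)$. Summation by parts gives $\theta^2W_2=pH_{p-1}(2)b_{p-1}-S_2$. This proves Equation~\eqref{eq:ode}.

The remaining assertions follow by comparing the coefficients of $\alpha^j$ for $j\ne0$, and using that $S_2$ and $E$ vanish at $\alpha=1$. The coefficients of $\alpha^j$ in $\gamma K$ and $\gamma\widehat S_2$, for example, are $p\gamma_j/j$ and $p\gamma_j/j^2$.
\end{proof}

By Equation~\eqref{eq:ode}, the sequence $1,t^p,K,\widehat S_2,\theta E,E,\widehat S_3,\dots,\widehat S_d$ is triangular, and it consists of small elements.

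\begin{lem}\label{lem:action}
Let $\xi\in\fg$ have degree $w\ge2$, and let $q$ be the polynomial of $\eta=\alpha_*\xi$. Then
\[
\xi K=q_0\,\frac{p^wt^p}{\gamma},\qquad
\xi(\theta E)=(q_0-q_2)\frac{p^{w-2}t^p}{\gamma},\qquad
\xi E=(q_3-q_1)\frac{p^{w-3}t^p}{\gamma}.
\]
For $d\ge2$ we have
\[
\xi S_d=
\begin{cases}
0&\text{if $w<d-1$,}\\
\langle\eta,AT^{d-2}\rangle\,K&\text{if $w=d-1$,}\\
\langle\eta,T^iAAT^{d-2}\rangle\,T^i(\theta K)&\text{if $w=d+i$ with $i\ge0$,}
\end{cases}
\]
and $T^i(\theta K)$ has valuation $i+1$.
\end{lem}

\begin{proof}
On the above sequence $\fg$ acts through $\alpha_*$. We have $Tt^p=pt^p$ and $At^p=0$, so $\xi S_d=\xi\widehat S_d$. For $d\ge3$ we have $T\widehat S_d=\widehat S_{d-1}$ and $A\widehat S_d=0$. On $K$, $\widehat S_2$, $\theta E$ and $E$, the operator $T$ vanishes and $A$ acts as $\theta$. Apply each word of $\eta$ from the right, using Equation~\eqref{eq:ode} with $S_2=\widehat S_2-t^p/(p\gamma)$. Powers of a single letter do not occur in $\eta$, and the coefficients of the words $T^iA^j$ are given by Equation~\eqref{eq:qm}. This yields the stated formulas.
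\end{proof}

Our explicit congruences involve a truncated logarithm of length $2p$,
\[
L(x)=\sum_{k=1}^{2p}\frac{x^k}{k}.
\]
Expanding $1/(p+k)$ in powers of $p$ expresses it through finite polylogarithms:
\begin{equation}\label{eq:L}
L(x)\equiv\frac{x^p}{p}+\frac{x^{2p}}{2p}+\pounds_1(x)+x^p\sum_{n=0}^4(-p)^n\pounds_{n+1}(x)\pmod{p^5}.
\end{equation}
Put
\[
R=p\sum_{0<|j|<p}\gamma_j\frac{\alpha^j-1}{j^2-p^2},
\qquad
U_\varepsilon=\sum_{k=1}^{p-1}\frac{u_kt^k}{k+\varepsilon p}\quad(\varepsilon=0,\pm1).
\]
The shifts by $p$ in these denominators make exact evaluations possible.

\begin{lem}\label{lem:explicit}
We have
\begin{align*}
R&=\frac{\alpha^{-p}L(1-\alpha)+\alpha^pL(1-1/\alpha)}{2}+\Bigl(\frac{H_{2p}}{2}+\frac1{4p}\Bigr)(2-\alpha^p-\alpha^{-p}),\\
pU_0&=U-\pounds_1(\alpha)-\pounds_1(1/\alpha)+2H_{p-1},\\
2pU_1&=2U+\frac{t^p}{2p}-t^{-p}\bigl(L(1-\alpha)+L(1-1/\alpha)\bigr),\\
2pU_{-1}&=-U-\frac1p-t^p\Bigl(L\Bigl(\frac1{1-\alpha}\Bigr)+L\Bigl(\frac{\alpha}{\alpha-1}\Bigr)-H_{2p}\Bigr).
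\end{align*}
\end{lem}

\begin{proof}
From $\dd L(x)=(x^{2p}-1)\dlog(1-x)$ we get $L(1-\alpha)=H_{2p}+\sum_{k=1}^{2p}\binom{2p}{k}(-\alpha)^k/k$. Equivalently,
\[
\alpha^{-p}L(1-\alpha)=H_{2p}\,\alpha^{-p}+\frac{\alpha^p}{2p}-\sum_{|j|<p}\frac{\gamma_j\alpha^j}{p+j}.
\]
Add the same identity with $1/\alpha$ in place of $\alpha$, and subtract the value at $\alpha=1$. This gives the formula for $R$.

The function $t^{\varepsilon p}U_\varepsilon$ is the primitive of $t^{\varepsilon p}U\dlog t$ which vanishes at $\alpha=1$ if $\varepsilon=0,1$, and at $\alpha=0$ if $\varepsilon=-1$. The proposed expressions have these zeros. To check their differentials, put $\omega=(\alpha^{-p}-\alpha^p)\dlog\alpha$. Using $(1-\alpha)^2=-\alpha t$ and $(1-1/\alpha)^2=-t/\alpha$, we find
\begin{align*}
2\,\dd U&=\omega-t^p\dlog t,\\
2\,\dd\bigl(\pounds_1(\alpha)+\pounds_1(1/\alpha)\bigr)&=\omega+(\alpha^p+\alpha^{-p}-2)\dlog t,\\
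\dd\bigl(L(1-\alpha)+L(1-1/\alpha)\bigr)&=t^p\omega,\\
2\,\dd\Bigl(L\Bigl(\frac1{1-\alpha}\Bigr)+L\Bigl(\frac{\alpha}{\alpha-1}\Bigr)\Bigr)&=-t^{-p}\omega+\bigl(t^{-p}(\alpha^p+\alpha^{-p})+2\bigr)\dlog t .
\end{align*}
In each of the three cases $\omega$ cancels, and the required multiple of $\dlog t$ remains.
\end{proof}

\section{Polynomial congruences}\label{sec:congruences}

We begin with the explicit congruences. By Lemma~\ref{lem:explicit} and Equation~\eqref{eq:L}, all their right-hand sides are closed forms of depth one, to the stated precision.

\begin{thm}\label{thm:explicit}
For any prime $p>5$ we have
\begin{align}
\binom{2p}{p}S_2&\equiv2U+R+2p^4\bigl(\pounds_5(\alpha)+\pounds_5(1/\alpha)\bigr)\pmod{p^5},\label{eq:S2}\\
\binom{2p}{p}W_2&\equiv\frac{R}{p^2}+2H_{p-1}(2)\,U+4p^2\bigl(\pounds_5(\alpha)+\pounds_5(1/\alpha)\bigr)\pmod{p^3},\label{eq:W2}\\
S_3&\equiv U_0+p^2\,\frac{\pounds_2(\alpha)^2-2\pounds_1(\alpha)\pounds_3(\alpha)-(1+\alpha^p)\pounds_4(\alpha)}{\alpha^p}\pmod{p^3},\label{eq:S3}\\
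S_4&\equiv\frac{U_{-1}-U_1}{2p}\pmod{p^2},\label{eq:S4}\\
S_5&\equiv\frac{U_1+U_{-1}-2U_0}{2p^2}\pmod{p^2}.\label{eq:S5}
\end{align}
\end{thm}

The operator $t\,\dd/\dd t=\frac{\alpha-1}{\alpha+1}\,\theta$ preserves congruences and lowers $d$ by one. Applying it to Equations~\eqref{eq:S2} and~\eqref{eq:W2} evaluates $S_d$ modulo $p^5$ and $W_d$ modulo $p^3$ for all $d\le1$.

\begin{proof}
For $0<|j|<p$ we have $\gamma_j\equiv-2p/|j|\pmod{p^2}$. As $p\mid H_{p-1}(m)$ for $1\le m\le5$, it follows that
\[
J_m\equiv-2p\bigl(\pounds_{m+1}(\alpha)+\pounds_{m+1}(1/\alpha)\bigr)\pmod{p^2}\qquad(m=2,4).
\]
The identity $j^{-2}=(j^2-p^2)^{-1}-p^2j^{-2}(j^2-p^2)^{-1}$ gives $pJ_2\equiv R-p^3J_4\pmod{p^5}$. Inserting this in Equation~\eqref{eq:J} proves Equation~\eqref{eq:S2}. It also proves Equation~\eqref{eq:W2}, because $\gamma H_{p-1}(2)S_2\equiv2H_{p-1}(2)U\pmod{p^3}$.

Since $\gamma\equiv2\pmod{p^3}$, Equation~\eqref{eq:J} also recovers the congruence
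\[
S_2\equiv U-p^2\bigl(\pounds_3(\alpha)+\pounds_3(1/\alpha)\bigr)\pmod{p^3}
\]
of~\cite[Theorem~6.1]{MT13}. In particular, the coefficient of $t^k$ in $S_d$ is congruent to $u_kk^{2-d}$ modulo $p^2$. In the right-hand sides of Equations~\eqref{eq:S4} and~\eqref{eq:S5} that coefficient is $u_k/(k^2-p^2)$ and $u_k/\bigl(k(k^2-p^2)\bigr)$, respectively. This proves both.

Finally, $\pounds_3(1/\alpha)\equiv-\alpha^{-p}\pounds_3(\alpha)\pmod p$. So the integral Laurent polynomial $(S_3-U_0)/p^2$ has differential congruent to $(\alpha^{-p}-1)\pounds_3(\alpha)\dlog t$ modulo $p$. Let $\Theta$ be the fraction in Equation~\eqref{eq:S3}. Modulo $p$, Equation~\eqref{eq:dpounds} gives
\[
\alpha^p\,\dd\Theta\equiv-2\pounds_3(\alpha)\,\dd\pounds_1(\alpha)-(1+\alpha^p)\pounds_3(\alpha)\dlog\alpha
=(1-\alpha^p)\pounds_3(\alpha)\dlog t .
\]
Both Laurent polynomials have exponents strictly between $-p$ and $p$, and both vanish modulo $p$ at $\alpha=1$. Hence they are congruent modulo $p$.
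\end{proof}

We now determine the depth for all $d$ and $N$. In particular, no modulus in Theorem~\ref{thm:explicit} can be raised by any other choice of right-hand side of depth one.

\begin{thm}\label{thm:depth}
Let $N\ge1$. For every integer $d$, the sum $S_d$ has depth $\delta(d,N)$ modulo $p^N$, where $\delta$ is given by Equation~\eqref{eq:delta}. For every $d\le2$, the sum $W_d$ has depth $\lceil N/3\rceil$ modulo $p^N$.
\end{thm}

\begin{proof}
For $d\le1$ let $h_d=(t\,\dd/\dd t)^{1-d}\bigl(\frac{\alpha-1}{\alpha+1}\bigr)$. This function has a pole at $\alpha=-1$, and so is nonzero. By Equation~\eqref{eq:ode} and descending induction on $d$, the difference $S_d-h_dK$ is a closed form of depth zero. Similarly, $W_d-h_d\theta E$ is the sum of a closed form of depth zero and a combination of $K$ and $S_2$ with integral coefficients in $\cC F$. So for $d\le1$ we may replace $S_d$ with $K$.

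\emph{Upper bound for $S_d$.} Let $D=\delta(d,N)$, and let $\xi$ be homogeneous of degree $w$ and level greater than $D$, in the setting of Section~\ref{sec:upper}. Then $w\ge2$. By Proposition~\ref{prop:upper} it suffices to show that the expressions in Lemma~\ref{lem:action} have valuation at least $N$.

For $K$, Lemma~\ref{lem:vanish}(a) shows that $q_0\ne0$ implies $w\ge3D+2\ge N$, as required.

Let $d\ge2$. If $w=d-1$, the relevant coefficient is $\pm q_0$, which vanishes because $d-1\le3D+1$. It remains to show that $\langle\xi,T^iAAT^{d-2}\rangle=0$ for $0\le i\le N-2$. If $d=2$ or $N=2$, this coefficient is $\pm q_1$. It vanishes by Lemma~\ref{lem:vanish}(a), because $w\le\max(d,N)\le3D+2$. If $d,N\ge3$, then $w=d+i\le3D$ and Lemma~\ref{lem:vanish}(b) applies, except possibly when $d=N$ and $i=d-2$. In that case the word is a palindrome of even length, so its coefficient in a Lie element is zero.

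\emph{Lower bound for $S_d$.} Let $D=\delta(d,N)-1\ge0$, with arbitrary $F$ and $\cF$. By Lemma~\ref{lem:kill} we need an element $\xi$ of level greater than $D$ with $\nu(\xi S_d)<N$.

If $d\le2$, then $N\ge3D+3$. Use Proposition~\ref{prop:lower}(a), with $\rho=1$ for $K$ and with $\rho=A$ for $S_2$. In both cases Lemma~\ref{lem:action} gives valuation $3D+2$.

If $d\ge3$ and $N\le2$, or if $d=N=3$, then $d\ge3D+3$. Use Proposition~\ref{prop:lower}(a) with $\rho=T^{d-3-3D}$. Then $w=d-1$ and $\xi S_d=\pm K$, which has valuation zero.

In the remaining cases use Proposition~\ref{prop:lower}(b) with $j=d-2$. Take $i=N-2$ if $d\ne N$, and $i=N-3$ if $d=N\ge4$. Then $\lfloor(i+j+4)/3\rfloor=\delta(d,N)$, and $\nu(\xi S_d)=i+1<N$.

\emph{The sums $W_d$.} Let $D=\lceil N/3\rceil$, and let $\xi$ have level greater than $D$ in the setting of Section~\ref{sec:upper}. By Lemmas~\ref{lem:vanish}(a) and~\ref{lem:action}, $\xi(\theta E)\ne0$ requires $w\ge3D+2$, and $\xi E\ne0$ requires $w\ge3D+3$. So both have valuation at least $3D\ge N$, and Proposition~\ref{prop:upper} applies to $\theta E$ and $E$. We already know that $K$ and $S_2$ need depth at most $\lfloor N/3\rfloor$. This proves the upper bound.

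Conversely, let $0\le3D<N$. Use Proposition~\ref{prop:lower}(a), with $\rho=1$ if $d\le1$ and with $\rho=A$ if $d=2$. Since $\kappa^D=T^{3D}-DT^{3D-2}A^2+\cdots$, Lemma~\ref{lem:action} shows that $\xi(\theta E)$, respectively $\xi E$, equals $\pm(D+1)p^{3D}t^p/\gamma$. Both $\xi K$ and $\xi S_2$ have larger valuation. Hence $\nu(\xi W_d)=3D<N$, and Lemma~\ref{lem:kill} applies.
\end{proof}

\section{Sums with $\binom{2k}{k}$ in the numerators}\label{sec:numerators}

Put
\[
C_d=\sum_{k=1}^{p-1}\binom{2k}{k}\frac{t^{-k}}{k^d}.
\]
The sums $C_0$, $C_1$, $C_2$ were evaluated modulo $p^3$, $p^2$, $p$, respectively, in~\cite[Theorem~7.1]{MT13}. They obey the same law as the sums $S_d$, with the index shifted by one.

\begin{thm}\label{thm:numerators}
For every integer $d$ and every $N\ge1$, the sum $C_{d-1}$ has depth $\delta(d,N)$ modulo $p^N$. In particular, the largest modulus to which ordinary finite polylogarithms evaluate $C_d$ is $p^5$ for $d\le1$, is $p^3$ for $d=2$, and is $p^2$ for $d=3,4$. For $d\ge5$ they do not suffice even modulo $p$.
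\end{thm}

\begin{proof}
Let $c_k=\binom{2k}{k}t^{-k}$. Equation~\eqref{eq:theta} gives $\theta^2(c_k/k)=kc_k-(k+1)c_{k+1}$, and hence $\theta^2C_1=2/t-p\gamma t^{-p}$. Put
\[
K'=\theta C_1-\frac{\theta t}{t}=-\frac{\alpha+1}{\alpha-1}\,(1+C_0),
\]
which has valuation zero. Since $\theta(\theta t/t)=2/t$, we obtain
\[
\theta K'=-p\gamma t^{-p},\qquad
\dd C_1=K'\dlog\alpha+\dlog t,\qquad
\dd C_d=-C_{d-1}\dlog t .
\]
So $1,t^{-p},K',C_1,C_2,\dots$ is a triangular sequence of small elements. The term $\dlog t$ in $\dd C_1$ affects only the words $T^w$, which do not occur in Lie elements of degree at least two. Hence the formulas of Lemma~\ref{lem:action} for $K$ and $S_d$ hold for $K'$ and $C_{d-1}$, up to factors of valuation zero. For $d\le1$, the sum $C_{d-1}$ differs from $\pm h_dK'$ by a closed form of depth zero. The proof of Theorem~\ref{thm:depth} for $S_d$ uses nothing else.
\end{proof}

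\section{Numerical congruences}\label{sec:numerical}

Both sides of each congruence in Theorem~\ref{thm:explicit} are Laurent polynomials in $\alpha$. They may therefore be evaluated at any algebraic number $\alpha$ which is a unit at the primes above $p$. We illustrate this with $\alpha=-1$, that is, $t=4$. Let $B_n$ be the Bernoulli numbers and $q_p(2)=(2^{p-1}-1)/p$. For $p>5$, the values listed in~\cite[Section~4]{MT13} give, modulo $p$,
\[
\pounds_1(-1)\equiv-2q_p(2),\qquad
\pounds_2(-1)\equiv0,\qquad
\pounds_3(-1)\equiv-\tfrac12B_{p-3},\qquad
\pounds_5(-1)\equiv-\tfrac38B_{p-5}.
\]
Also, $\pounds_1(-1)=H_{(p-1)/2}-H_{p-1}$ exactly. Equations~\eqref{eq:S2} and~\eqref{eq:S3} then become
\begin{align*}
\binom{2p}{p}\,p\sum_{k=1}^{p-1}\frac{4^k}{k^2\binom{2k}{k}}
&\equiv\frac{5-4^p}{p}+2H_{2p}-\sum_{k=1}^{2p}\frac{2^k}{k}-\frac32\,p^4B_{p-5}\pmod{p^5},\\
p\sum_{k=1}^{p-1}\frac{4^k}{k^3\binom{2k}{k}}
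&\equiv\frac{2-2^{2p-1}}{p^2}+\frac{4H_{p-1}-2H_{(p-1)/2}}{p}+2p^2q_p(2)B_{p-3}\pmod{p^3}.
\end{align*}
These two sums are evaluated in~\cite[Section~8]{MT13} modulo $p^3$ and $p^2$, respectively.

\end{document}
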